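\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\lens}{\operatorname{lens}}
\newcommand{\free}{\operatorname{free}}

\title{The average kissing number of $\mathbb R^3$ is less than $13.31$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the contact graph of every finite packing of balls of arbitrary radii in $\mathbb R^3$ has average degree less than $13.31$. The best previous bound, $13.327$, was obtained by Bockhaus and Glazyrin by semidefinite programming. Our proof is geometric, and its numerical steps can be checked with a calculator.
\end{abstract}

\section{Introduction}

Let $k_3$ be the supremum of the average degrees of contact graphs of finite packings of balls, of arbitrary radii, in $\mathbb R^3$. The best known lower bound is $7656/607\approx12.613$, due to Eppstein, Kuperberg and Ziegler \cite{EKZ}. The successive upper bounds are as follows.
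\begin{center}
\begin{tabular}{ll}
$8+4\sqrt3\approx14.928$ & Kuperberg and Schramm \cite{KS}\\
$13.92$ & Glazyrin \cite{G}\\
$13.606$ & Dostert, Kolpakov and Oliveira \cite{DKO}\\
$13.327$ & Bockhaus and Glazyrin \cite{BG}
\end{tabular}
\end{center}
The paper \cite{BG} also gives the best known bounds in dimensions $4$ to $30$, which we do not improve. Our result is the following.

\begin{theorem}\label{main}
The contact graph $(V,E)$ of any finite ball packing in $\mathbb R^3$ satisfies
\[(0.736\pi-0.4239)\,|E|\le4\pi|V|.\]
Consequently $k_3\le 8\pi/(0.736\pi-0.4239)<13.31$.
\end{theorem}

The earlier proofs give each neighbour of a ball a weight depending on the ratio of the radii, and bound the total weight around one ball. We start from the concentric shells of \cite{KS} and truncate the radius ratio, as in \cite{BG}. We let the caps on a shell overlap and subtract the overlaps, in the spirit of L.~Fejes T\'oth's classical density bounds. There are two new ingredients.
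\begin{itemize}
\item Overlaps are redistributed within triangles of the contact graph and then summed around its \emph{edges}.
\item Pairs of balls that are close but \emph{not tangent} leave uncovered area on each other's shells. This area pays for all remaining terms.
\end{itemize}
The second step uses the packing condition for balls that need not touch a common ball. Arguments of this kind were asked for in \cite{G,BG}.

We use two classical packing results.
\begin{itemize}
\item[(P)] (Pirl \cite{P}.) The smallest disk containing ten non-overlapping unit disks has radius $3.813\ldots$. Hence a disk of radius $2.81$ contains at most nine points with mutual distances at least $2$.
\item[(S)] (Sch\"utte and van der Waerden \cite{SW}.) Among any nine points of the unit sphere, two are at angular distance at most $\arccos(1/3)$.
\end{itemize}
We write $s_+=\max(s,0)$. Angles are in radians.

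\section{Caps and lenses}

Fix a packing, and let $r_B$ denote the radius of a ball $B$. For balls $B,C$ with centres at distance $d$, put
\[I(B,C)=\frac{d^2-(r_B-r_C)^2}{4r_Br_C},\qquad a(B,C)=\frac{2r_C}{r_B+r_C}.\]
In a packing $I\ge1$, with equality exactly for tangent balls. The number $2I-1$ is the inversive distance, so $I$ is M\"obius invariant.

Put $a_0=25/48$ and $a_1=71/48$, and let $\tilde a$ be the point of $[a_0,a_1]$ nearest to $a$. Define
\[\Phi(a)=\arccos(1.2-0.384\,\tilde a),\qquad \Phi_1=\Phi(a_1)=\arccos0.632 .\]
Thus $\Phi(a)=0$ for $a\le a_0$, and $4\sin^2\Phi_1=2.402304$.

Give each ball $B$ its own unit sphere $S_B$ of directions from its centre. If $C$ touches $B$, the \emph{contact cap} of $C$ on $S_B$ is centred at the direction of the centre of $C$ and has radius $\Phi(a(B,C))$. Since $\tilde a(B,C)+\tilde a(C,B)=2$, the two contact caps of an edge have total area $0.736\pi$.

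Next put $\beta=(1-0.432^2)/0.768=1.05908\ldots$ and
\[f(r,I)=\frac{1.2+r(\beta I-0.432)}{\sqrt{(1-r)^2+4rI}}.\]
Suppose that $C$ does not touch $B$ and $r=r_C/r_B\ge1/2$. The \emph{free cap} of $C$ on $S_B$ consists of the directions whose angle with the direction of the centre of $C$ has cosine greater than $f=f(r,I(B,C))$. Its area is $2\pi(1-f)_+$. For $r<1/2$ we take the free cap to be empty. Let $\free(B,C)$ be the total area of the two free caps of a non-tangent pair.

\begin{lemma}
The free caps on $S_B$ are disjoint from each other and from the contact caps.
\end{lemma}
\begin{proof}
Let $r_B=1$, $\rho=2/\beta$ and $k=1-0.432\rho=0.184\ldots$. Then $(\rho^2+1-k^2)/(2\rho)=1.2$. Identify $S_B$ with the sphere of radius $\rho$ concentric with $B$.

Increase the radius $r$ of a ball tangent to $B$ to $r+k$. By the law of cosines, it now cuts out a cap whose radius has cosine $(1.2+0.432r)/(1+r)=1.2-0.384a$. This cap contains the contact cap, where we regard caps of radius $0$ as empty. Similarly, a non-empty free cap is cut out by the interior of the corresponding ball after its radius is decreased from $r$ to $r-k$. A shrunken ball overlaps neither another shrunken ball nor an enlarged one.
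\end{proof}

If $C$ and $D$ touch $B$, let $\lens(B;C,D)$ be the area of the intersection of their contact caps on $S_B$. The area of a union is at least the sum of the areas minus the areas of the pairwise intersections. Summing over all $S_B$ gives
\begin{equation}\label{basic}
0.736\pi|E|+\sum_{\{C,D\}\notin E}\free(C,D)\le4\pi|V|+\sum_{B,\{C,D\}}\lens(B;C,D).
\end{equation}
By the law of cosines, the angle $\theta$ between the centres of the two caps in $\lens(B;C,D)$ satisfies
\begin{equation}\label{chord}
4\sin^2(\theta/2)=I(C,D)\,a(B,C)\,a(B,D).
\end{equation}

\section{The area of a lens}

For $a,b\in(0,2)$ we always write
\[t=\sqrt{ab},\qquad u=t-1,\qquad \varepsilon=\tfrac12(a+b)-t\ge0.\]
In this section $a,b\in[a_0,a_1]$. Then $|u|\le23/48$ and
\[\varepsilon\le\bar\varepsilon(u):=\frac{(23/48-u)^2}{2a_1},\]
with equality when $\max(a,b)=a_1$. The values of $\bar\varepsilon$ at $0,\ 0.12,\ 0.2,\ 0.25$ are $0.0776\ldots$, $0.0436\ldots$, $0.0263\ldots$, $0.0177\ldots$.

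Put $z_\pm=4\sin^2\frac{\Phi(a)\pm\Phi(b)}2$ and
\[Z=4-4(1.2-0.384t)^2,\qquad \Omega=Z-t^2=0.336576+0.506752u-1.589824u^2.\]
The addition formulas give
\begin{equation}\label{vieta}
z_++z_-=Z+3.6864\,\varepsilon,\qquad z_+z_-=16(0.384)^2\varepsilon(2t+\varepsilon).
\end{equation}
We have $0.384a=0.2\cos^2(\Phi(a)/2)+2.2\sin^2(\Phi(a)/2)$, and likewise for $b$. Cauchy--Schwarz therefore gives $(0.384)^2t^2\ge0.11z_+$. Hence
\begin{equation}\label{zpm}
z_+\le1.3406\,t^2,\qquad z_-\ge1.76\,\varepsilon(2t+\varepsilon)/t^2.
\end{equation}

Let $A(\zeta)$ be the area of the intersection of caps of radii $\Phi(a),\Phi(b)$ with centres at angle $\theta$, where $\zeta=4\sin^2(\theta/2)$. The boundary circles cross when $z_-<\zeta<z_+$. In that case the distance $h$ from a crossing point to the great circle through the centres satisfies
\[\sin^2h=1-\frac{(\cos\Phi(a)+\cos\Phi(b))^2}{4-\zeta}-\frac{(\cos\Phi(a)-\cos\Phi(b))^2}{\zeta}
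=\frac{(z_+-\zeta)(\zeta-z_-)}{\zeta(4-\zeta)}.\]
Rotate one cap away from the other. The flux across the common chord gives $dA/d\theta=-2\sin h$. Outside this range $A$ is locally constant. Also $d\theta=d\zeta/\sqrt{\zeta(4-\zeta)}$. Define
\[g(\zeta)=\frac1{\sqrt\zeta\,(4-\zeta)},\qquad G(z,w)=2\int_z^w\sqrt{w-\zeta}\;g(\zeta)\,d\zeta,\]
with $G=0$ for $w\le z$. Integration yields
\begin{equation}\label{area}
A(z)\le\sqrt{1-z_-/z_+}\;G(z,z_+),
\end{equation}
where the right side is read as $0$ if $z_+=0$. Let $\Gamma$ be this right side at $z=t^2$, and put $L=G(t^2,Z)$. The function $g$ is log-convex, with minimum $g_0=g(4/3)=3\sqrt3/16$.

We first estimate $L$, which depends only on $u$. Set
\[P(u)=0.08556+0.0172u-0.47u^2-0.08u^3,\qquad \ell(u)=0.08597+0.044u.\]

\begin{lemma}\label{L}
The quantity $L-0.158u$ is at most $P(u)$ for $u\ge-0.028$, at most $\ell(u)$ for $-0.12\le u\le0$, and at most $0.081$ for $u\le-0.12$.
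\end{lemma}
\begin{proof}
Let $u\le-0.12$. By \eqref{zpm} with $a=b$ we have $\Omega\le0.3406t^2$. So
\[L\le\tfrac43\Omega_+^{3/2}g(t^2)\le0.242\,\Omega_+.\]
On this range $0.242\Omega-0.158u$ is increasing and at most $0.0802$, and $-0.158u<0.076$. This proves the last claim.

Now let $u\ge-0.12$, and put $w=\zeta-4/3$. Direct expansion gives
\[(1+w^2/4)^2(g_0/g)^2-1=\frac{w^2}{4096}\,(320+432w-608w^2+216w^3-108w^4+27w^5).\]
For $0.905\le\zeta\le2.403$ the last factor is concave and positive at both endpoints. Thus $g/g_0\le1+w^2/4$ there. On $[0.7744,0.905]$ the function $g/g_0-1-w^2/4$ is convex, and its endpoint values show that it is at most $0.06(0.905-\zeta)$.

The density $\frac32\sqrt{1-v}$ on $[0,1]$ has mean $2/5$ and variance $12/175$. Therefore
\begin{equation}\label{Lhat}
L\le\frac{\sqrt3}4\,\Omega^{3/2}\Bigl[1+\tfrac14\bigl(t^2+\tfrac25\Omega-\tfrac43\bigr)^2+\tfrac3{175}\Omega^2\Bigr]+\delta,
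\end{equation}
where $\delta=0.06g_0\sqrt\Omega\,(0.905-t^2)_+^2$. We have $\delta=0$ for $u\ge-0.048$, and $\delta\le0.042(u+0.048)^2$ otherwise.

Let $s=\sqrt{0.336576}$. Since $\Omega\ge0.21$,
\[\Omega^{3/2}-s^3-\tfrac32s(\Omega-s^2)=(\sqrt\Omega-s)^2(\sqrt\Omega+s/2)\le0.7(\Omega-s^2)^2.\]
Substituting this bound in \eqref{Lhat} and expanding, we get
\begin{gather*}
L-\delta\le0.0855511+0.1752007u-0.469746u^2+u^3q(u),\\
q(u)=-0.12953+0.35083u-0.91112u^2+0.66869u^3+0.24868u^4+0.05858u^5,
\end{gather*}
up to a rounding error below $2\cdot10^{-6}$. On $[-0.12,0.48]$ the function $q'$ is convex, with $q'(0.35)>0.005$ and $|q''(0.35)|<0.003$. So $q$ is increasing there, and $-0.186\le q\le-0.082$.

For $u\ge-0.028$ it follows that $0.000254u^2+(q+0.08)u^3<3\cdot10^{-6}$, which gives the first claim. For $-0.12\le u\le0$ we obtain
\[L-0.158u\le0.08556+0.0172u-0.445u^2+\delta\le\ell(u)-0.445(u+0.0302)^2+\delta\le\ell(u).\qedhere\]
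\end{proof}

\begin{lemma}\label{Gamma}
We have
\[\Gamma-L\le\begin{cases}0,&u\le0,\\ (1.72u-0.042)\varepsilon-0.57\varepsilon^2,&0\le u\le0.25,\\ (1.74u+0.079)\varepsilon,&u\ge0.25.\end{cases}\]
\end{lemma}
\begin{proof}
By \eqref{vieta} and \eqref{zpm},
\[z_+-Z\le\frac{\varepsilon X}t,\quad\text{where } X=3.6864u+0.1664-\frac{1.76\varepsilon}t,
\qquad\text{and}\qquad\sqrt{1-\frac{z_-}{z_+}}\le1-\frac{1.312\varepsilon}{t^3}.\]
If $u\le-0.046$, then $z_+\le Z$ and we are done. Otherwise let $M$ be an upper bound for $g$ on $[t^2,z_+]$. Since $\partial_wG(t^2,w)\le2M\sqrt{w-t^2}$ on this interval,
\[G(t^2,z_+)\le L+2\sqrt{0.3406}\,M\varepsilon X_+.\]
We can always take $M=0.404$, because $z_+\le4\sin^2\Phi_1$. This gives the third case.

Let $-0.046\le u\le0.25$. Then $z_+\le4-4(1.2-0.384(t+\varepsilon))^2<1.966$. So we can take $M=0.351$, and
\[\Gamma\le L+0.41\,\varepsilon X_+-1.312\,\varepsilon L/t^3.\]
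On this range, expansion shows that $\Omega\ge(0.3365-0.42u_+)t^2$. Since $L\ge\frac{\sqrt3}4\Omega^{3/2}$, convexity of the $3/2$ power gives $1.312L/t^3\ge0.1108-0.208u_+$. For $u\le0$ we have $0.41X_+<0.069$. For $u\ge0$ we have $0\le0.41X\le1.512u+0.0683-0.57\varepsilon$. The first two cases follow.
\end{proof}

\begin{lemma}\label{near}
For every lens of the packing, $\lens(B;C,D)\le0.1096\,\bigl(1-2.93(I(C,D)-1)\bigr)_+$.
\end{lemma}
\begin{proof}
We first check that $\Gamma\le0.1096$, using Lemmas \ref{L} and \ref{Gamma}. For $u\le0$ we have $\Gamma\le0.086$. On $[0,0.25]$ the cubics $P(u)+0.158u$ and $(1.72u-0.042)\bar\varepsilon(u)$ are at most $0.10141$ and $0.00811$. For $u\ge0.25$ the cubics $P(u)+0.158u$ and $(1.74u+0.079)\bar\varepsilon(u)$ decrease, and their sum is less than $0.108$.

Next, $\sqrt{z_+-\zeta}\,g(\zeta)$ decreases on $[t^2,z_+]$, because there $z_+-\zeta<0.62$ by \eqref{zpm} and $g'/g<0.63$. So $G(z,z_+)$ is convex in $z\ge t^2$, and it vanishes at $z=1.3406t^2$. By \eqref{area}, $A(It^2)\le\Gamma\,(1-2.93(I-1))_+$ for $I\ge1$.

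Finally, a lens of positive area has both parameters greater than $a_0$. Truncation can only decrease them, so \eqref{chord} and the monotonicity of $A$ finish the proof.
\end{proof}

\section{Triangles}

Let $B,C,D$ be mutually tangent. Let $\theta_B,\theta_C,\theta_D$ be the angles of the triangle of centres, and put $\tau_B=\tan(\theta_B/2)$, and so on. Each $\tau$ is the inradius divided by the radius of the corresponding ball, and $\tau_B\tau_C+\tau_C\tau_D+\tau_D\tau_B=1$.

Let $H$ be the distance from the centre of $D$ to the line through the other two centres. To the corner $D$ we attach the parameters
\[a=a(D,B),\quad b=a(D,C),\quad x=\frac{r_D}H,\quad y=\frac1x,\quad\sigma=\frac{1-3x^2}{1+x^2}.\]
Thus $y^2=(3+\sigma)/(1-\sigma)$, and $\sigma=0$ for three equal balls. Heron's formula and \eqref{chord} give
\begin{equation}\label{x}
x=\frac{\tau_B+\tau_C}2=\frac{a+b-ab}{\sqrt{ab(4-ab)}},\qquad \tau_C=x\,a(C,B),\qquad a(B,D)=2x\sin\theta_B\le2x.
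\end{equation}
Substituting $a+b=2(t+\varepsilon)$, we find
\begin{equation}\label{sigma}
\sigma=u-\nu\varepsilon,\qquad\text{where }\ \nu=\frac{(2+t)\lambda}{t+\lambda\varepsilon},\quad\lambda=1+\frac{\varepsilon}{t(2-t)}.
\end{equation}
In particular $\sigma\le u$, and for fixed $t$ the value $\sigma$ decreases as $\varepsilon$ increases. We also note that
\begin{equation}\label{xone}
\min(a,b)\ge\tfrac12\quad\Longrightarrow\quad x<1.
\end{equation}
Indeed, if $\tau_B\ge\tau_C$, then $\tau_B\ge x$ and $\tau_D\ge\tau_B/3$, so $1=\tau_B\tau_C+2x\tau_D\ge\frac43x^2$.

Call a triangle \emph{active} if at least one of its three lenses has positive area.

\begin{lemma}\label{active}
Every corner of an active triangle has $x\le1.08$.
\end{lemma}
\begin{proof}
Suppose that $x>1.08$ at $D$, and let $\tau_B\ge\tau_C$. The lens at $D$ vanishes by \eqref{xone}. From $\tau_B+\tau_C>2.16$ and $\tau_B\tau_C<1$ we get $\tau_B>1.48$ and $\tau_C<0.68$. So $\theta_B>2\Phi_1$, and the lens at $B$ vanishes.

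Put $s=a(C,B)=\tau_C/x<0.63$. If $s\le a_0$, the lens at $C$ vanishes. Otherwise
\[\Phi(s)+\Phi_1\le1.14+1.57(s-0.6)\le2\arctan(1.08s)<\theta_C,\]
and again it vanishes. The first inequality follows from the tangent line to the concave function $\Phi$ at $0.6$. The second follows from concavity and the values at $0.52$ and $0.63$.
\end{proof}

Define the \emph{cost} of the corner $D$ of an active triangle by
\[c=\lens(D;B,C)-0.158\Bigl(\frac{\tilde a+\tilde b}2-1\Bigr).\]
The three subtracted terms of a triangle sum to zero. So the sum of its costs equals the sum of its lenses.

\begin{lemma}\label{cost}
Suppose that a corner has cost $c>0$.
\begin{enumerate}
\item[(i)] We have $c\le0.08572$ and $\sigma<0.43$. If $\sigma\ge0.05$, then $c\le P(\sigma)$. If $x>1$, then $c\le0.0758$.
\item[(ii)] If $c>0.081$, then $|\sigma|<0.12$ and
\[c\le0.08572-0.47(\sigma-0.0184)_+^2,\qquad c\le0.08478+0.088\,(\pi/5-\arcsin x).\]
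\end{enumerate}
\end{lemma}
\begin{proof}
Assume $a\le b$. Let $\sigma_*=-0.027108\ldots$ be the value of $\sigma$ at $x=\sin(\pi/5)$.

\medskip\noindent\emph{Case 1: $a,b\in[a_0,a_1]$.} Lemma \ref{Gamma} gives
\[c\le L-0.158u+\Delta\varepsilon,\qquad
\Delta=\begin{cases}-0.158,&u\le0,\\1.72u-0.2-0.57\varepsilon,&0<u\le0.25,\\1.74u-0.079,&u>0.25.\end{cases}\]
By \eqref{sigma}, $\frac{2+t}{t+\varepsilon}\le\nu\le\frac{(2+t)\lambda}{t+\varepsilon}$. Together with $\varepsilon\le\bar\varepsilon(u)$, this yields
\[\nu\le3.3\ \ (-0.12\le u\le0),\qquad 2.5\le\nu\le3\ \ (0\le u\le0.2),\qquad 2.3\le\nu\le3\ \ (u\ge0.2).\]
We claim that
\begin{equation}\label{claim}
c\le P(\sigma)\ \text{ if }\sigma\ge\sigma_*,\qquad c\le\max\{0.081,\ell(\sigma)\}\ \text{ if }\sigma\le\sigma_*.
\end{equation}

Let $\sigma\ge\sigma_*$. Then $P(\sigma)-P(u)\ge\nu\mu\varepsilon$, where $\mu=0.47(u+\sigma)-0.0172$. By Lemma \ref{L}, it suffices to show that $\nu\mu\ge\Delta$.
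\begin{itemize}
\item For $u\le0$ we have $\nu\mu\ge-3.3\cdot0.043>\Delta$.
\item For $0<u\le0.2$ we have $\mu\ge0.47u-0.03$, so $\nu\mu\ge1.175u-0.09\ge\Delta$.
\item For $u\ge0.2$ we have $\sigma\ge u-0.08$, so $\nu\mu\ge2.3(0.94u-0.055)\ge\Delta$.
\end{itemize}

Let $\sigma\le\sigma_*$. If $u\le-0.12$, then $c\le0.081$. If $-0.12\le u\le0$, then $c\le\ell(u)-0.158\varepsilon\le\ell(\sigma)$. If $u>0$, then $\sigma\ge u-3\bar\varepsilon(u)$ forces $u<0.12$, and
\begin{align*}
c-\ell(\sigma)&\le P(u)-\ell(u)+(1.72u-0.068)\varepsilon-0.57\varepsilon^2\\
&\le-0.0268u-0.47u^2+(1.72u-0.068)_+^2/2.28\le-0.0268u+0.12u^2\le0.
\end{align*}
This proves \eqref{claim}.

Together with \eqref{xone}, the claim gives (i) and all of (ii) except the last inequality. For that inequality, note that on $|\sigma|\le0.12$,
\[-\frac{d}{d\sigma}\arcsin x=\frac{\sqrt2}{(3+\sigma)\sqrt{1-\sigma^2}}\in[0.456,0.495].\]
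Put $e=\sigma-\sigma_*$. For $e\le0$ we have $\ell(\sigma)\le0.08478+0.044e$. For $e\ge0$ we have $P(\sigma)\le0.08475+0.0426e-0.46e^2\le0.08478+0.04e$. Since $0.088\cdot0.495<0.044$ and $0.088\cdot0.456>0.04$, (ii) follows.

For use in Case 3, we show that
\begin{equation}\label{boundary}
b=a_1\quad\Longrightarrow\quad c\le0.081.
\end{equation}
Here $\varepsilon=\bar\varepsilon(u)$.
\begin{itemize}
\item For $u\le0$ we have $c\le0.086-0.158\cdot0.0776$.
\item For $0<u\le0.12$ we have $c\le P(u)+0.0436(1.72u-0.2)-0.57(0.0436)^2<0.0803$.
\item For $0.12\le u\le0.25$ we have $c\le P(u)+0.0437(1.72u-0.2)-0.57(0.0177)^2$. This decreases in $u$ and is less than $0.0809$ at $0.12$.
\item For $u>0.25$ we have $\sigma\ge0.17$, so $c\le P(0.17)<0.075$.
\end{itemize}

\noindent\emph{Case 2: $a<a_0$.} The lens vanishes, so $c\le0.158\cdot23/48<0.0758$. As $c>0$, we have $b<a_1$, and hence $\sigma\le u<0$.

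\medskip\noindent\emph{Case 3: $a\ge a_0$ and $b>a_1$.} Here $x<1$ by \eqref{xone}. Keep the angle $\theta_D$ and the cap of radius $\Phi_1$ fixed. Replace $\tilde a$ by a variable $s\in[a_0,a^*]$, where $a^*=\min(ab/a_1,a_1)\ge\tilde a$. The resulting cost $c(s)$ satisfies $c(a_0)=0$ and $c'(s)=0.768\varphi-0.079$. Here $2\varphi$ is the angular measure of the part of the variable cap's boundary that lies in the fixed cap.

Consider the half great circle that leaves the centre of the variable cap at angle $0.079/0.768$ to the direction of the other centre. Then $c'(s)\ge0$ exactly when its point at distance $\Phi(s)$ lies in the fixed cap. It meets that cap in an interval containing the point at distance $\theta_D$. Moreover $\theta_D>\Phi_1\ge\Phi(s)$, since $ab>a_0a_1>4\sin^2(\Phi_1/2)$. So $c'$ can change sign only from negative to positive. As $c>0$, it follows that $c\le c(a^*)$.

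If $ab\ge a_1^2$, then $c(a^*)\le P(23/48)<0$, which is impossible. Otherwise the pair $(a^*,a_1)$ falls under Case 1. It has the same $t$ as $(a,b)$ and a smaller $\varepsilon$, so its value of $\sigma$ is larger. Since $P$ decreases for $\sigma\ge0.05$, (i) follows. By \eqref{boundary}, (ii) is vacuous.
\end{proof}

\section{The cost around an edge}

Fix tangent balls $B,C$. Invert in their point of contact and rescale, so that they become half-spaces bounding a slab of width $2$. A ball $D$ tangent to both becomes a unit ball centred at a point $p_D$ of the middle plane. Take the origin of this plane on the line of centres of $B$ and $C$. The inversion maps $D$ to a homothetic copy with respect to a point of that line, so it preserves $r_D/H$. Therefore
\begin{equation}\label{plane}
|p_D|=y,\qquad |p_D-p_{D'}|^2=4I(D,D').
\end{equation}
In particular, the unit disks centred at the points $p_D$ do not overlap.

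Let $W(B,C)$ be the sum of the positive costs among the corners opposite the edge $BC$. Call the edge \emph{exceptional} if $W(B,C)>0.4239$.

\begin{lemma}\label{edge}
If $BC$ is exceptional, then $W(B,C)\le0.4239+0.0047$. Moreover, there are non-tangent common neighbours $D,D'$ of $B$ and $C$ such that
\[I(D,D')\le1.71,\qquad \tfrac35<r_D/r_{D'}<\tfrac53,\qquad a(Y,D)\,a(Y,D')\le1.56\quad(Y=B,C).\]
\end{lemma}
\begin{proof}
Let $n$ be the number of opposite corners with positive cost. A unit disk centred at distance $y$ from the origin, with $|y-R|\le1$, meets the circle of radius $R>1$ about the origin in an arc of half-angle
\[\varphi_R=\arccos\frac{y^2+R^2-1}{2Ry}.\]
These arcs do not overlap. For $\sigma\ge0$, the function $y(\sigma)$ is increasing and log-convex. Hence, for $R\le2$, the half-angle $\varphi_R$ is a concave function of $\sigma\ge0$.

\medskip\noindent\emph{Step 1: $n\le5$.} Put $\eta=0.07065+0.32(\varphi_{\sqrt{2.8}}-\pi/6)$. We show that $c\le\eta$ for each of the $n$ corners, using Lemmas \ref{active} and \ref{cost}(i).

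Suppose that $\sigma\le0.05$. As $\cos\varphi_R$ is convex in $y$, it suffices to evaluate $\eta$ at endpoints. This gives $\eta>0.088$ if $x\le1$, and $\eta>0.0759$ if $1<x\le1.08$. In both cases $c\le\eta$.

For $0.05\le\sigma\le0.43$ we have the following values.
\[\begin{array}{c|ccccccccc}
\sigma&.05&.10&.15&.20&.25&.30&.35&.40&.43\\\hline
\eta\ge&.0892&.0840&.0778&.0703&.0612&.0499&.0357&.0170&.0023\\
P\le&.0853&.0825&.0773&.0696&.0593&.0463&.0306&.0122&0
\end{array}\]
At each node $\eta-P\ge0.0005$. Between nodes $\eta$ lies above its chord. Since $|P''|\le1.15$, the function $P$ exceeds its chord by at most $1.15(0.05)^2/8<0.0004$. Thus $c\le P(\sigma)\le\eta$.

If $n\ge6$, then $W(B,C)\le0.07065n+0.32(\pi-n\pi/6)\le0.4239$, a contradiction.

\medskip\noindent\emph{Step 2: the ring of disks is not closed.} Since $4\cdot0.08572+0.081<0.4239$, we have $n=5$, and all five costs exceed $0.081$. Hence $W(B,C)\le5\cdot0.08572=0.4239+0.0047$, and Lemma \ref{cost}(ii) applies to all five corners.

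Put $v_i=(\sigma_i-0.0184)_+$. Then $\sum v_i^2<0.0047/0.47=0.01$. Let $\hat y_i\ge y_i$ be the value of $y$ at $\sigma=0.0184+v_i$. Monotonicity and the chords over $[0.0184,0.1184]$ give
\begin{equation}\label{chords}
\varphi_{3/2}(y_i)\ge0.6056-0.48v_i,\qquad\log\hat y_i\le0.56165+0.701v_i.
\end{equation}
In particular, the five angles between cyclically consecutive centres exceed $\pi/3$, and so each is less than $\pi$.

If two consecutive disks touch, the angle between their centres is at most $\arcsin x_i+\arcsin x_{i+1}$. If all five consecutive pairs touched, we would have $\sum\arcsin x_i\ge\pi$. Lemma \ref{cost}(ii) would then give $W(B,C)\le5\cdot0.08478=0.4239$. So some consecutive pair $D,D'$ does not touch. Number the disks cyclically so that these two are the first and the fifth.

\medskip\noindent\emph{Step 3: the size of the gap.} Let $2\psi$ be the angle between $p_D$ and $p_{D'}$. By \eqref{chords},
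\[\psi\le0.7192+0.48(v_2+v_3+v_4)+0.24(v_1+v_5).\]
The tangent line to the concave function $\log\sin$ at $0.8$, followed by Cauchy--Schwarz, gives
\[\log\bigl(\sqrt{\hat y_1\hat y_5}\,\sin\psi\bigr)\le0.151+0.467(v_2+v_3+v_4)+0.584(v_1+v_5)\le0.2667.\]
All $y_i$ and $\hat y_i$ lie in $[1.6,1.9]$, and $2\psi>\pi/3$. So moving the two centres radially out to distances $\hat y_1,\hat y_5$ does not decrease the distance between them. As $|\hat y_1-\hat y_5|\le0.128$,
\[I(D,D')\le\hat y_1\hat y_5\sin^2\psi+\tfrac14(\hat y_1-\hat y_5)^2\le\exp(0.5334)+0.0041<1.71.\]

From \eqref{x} and $1=\tau_B\tau_C+2x\tau_D$ we get
\[4/r_D=(1/r_B+1/r_C)\bigl(y^2-a(B,C)a(C,B)\bigr).\]
Here $a(B,C)a(C,B)\le1$ and $y^2-1=2(1+\sigma)/(1-\sigma)$. So the radii of $D$ and $D'$ differ by a factor of at most $(1.12/0.88)^2<5/3$. Finally, \eqref{x} gives $a(Y,D)a(Y,D')\le4x_1x_5\le4\cdot1.12/2.88<1.56$.
\end{proof}

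Assign each exceptional edge to one such pair $\{D,D'\}$. Let $N(D,D')$ be the number of edges assigned to this pair.

\section{Non-tangent pairs}

\begin{lemma}\label{pay}
For every non-tangent pair $D,D'$,
\[\sum_B\lens(B;D,D')+0.0047\,N(D,D')\le\free(D,D'),\]
where $B$ runs over the common neighbours of $D$ and $D'$.
\end{lemma}
\begin{proof}
Write $I=I(D,D')=1+j$ and $N=N(D,D')$. Let $r\ge1$ be the ratio of the two radii.

\medskip\noindent\emph{Counting.} Call a common neighbour $B$ \emph{relevant} if the centres of $D,D'$ subtend an angle $\theta_B\le2\Phi_1$ at its centre. Only relevant balls contribute lenses.

Let $2e$ be the distance between the balls $D$ and $D'$. Increase their radii by $e$, and decrease the radii of all relevant balls by $e$. The latter stay positive by the strict triangle inequality. Now $D$ and $D'$ touch, and the shrunken balls touch both and do not overlap each other. By \eqref{x} and the convexity of the tangent, each shrunken ball has
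\[y\le\cot\frac{\pi-\theta_B}4\le\frac{1+\sin\Phi_1}{\cos\Phi_1}<2.81.\]
By \eqref{plane} and (P), there are at most nine relevant balls. Lemma \ref{near} therefore gives
\begin{equation}\label{nine}
\sum_B\lens(B;D,D')\le0.9864\,(1-2.93j)_+.
\end{equation}

Return to the original radii, and apply a M\"obius transformation that makes the boundaries of $D,D'$ concentric, with radii $R-1$ and $R+1$. Then $2I-1=(R^2+1)/(R^2-1)$. The common neighbours become unit balls centred on a sphere of radius $R$. They project to non-overlapping congruent caps, which touch exactly when the balls do. So the contact graph of the common neighbours is planar. The angular diameter of these caps has cosine $1-2/R^2=2/I-1$.

If $I>3/2$, then (S) allows at most eight common neighbours, so $N\le18$. If $I\le3/2$, then both ends of every assigned edge are relevant, by \eqref{chord} and $1.5\cdot1.56<4\sin^2\Phi_1$. In that case $N\le21$.

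\medskip\noindent\emph{Free area.} With $s=r/(1+r)$ we can write
\begin{equation}\label{f}
f(r,I)=\frac{1.2(1-s)+(\beta I-0.432)s}{\sqrt{1+4s(1-s)j}}.
\end{equation}
In each of the variables $s$ and $I$, this is a positive affine function divided by a positive concave one. So its maximum over an interval is attained at an endpoint.

\emph{Suppose $r\ge5/3$.} Then $N=0$, and by \eqref{nine} we may assume $j\le1/2.93$. We have
\[f(r,I)\le\max\Bigl\{\frac{0.842+0.662j}{\sqrt{1+15j/16}},\ 0.6271+1.0591j\Bigr\}\le0.843+0.46j.\]
Hence $\free(D,D')\ge2\pi(0.157-0.46j)\ge0.9864(1-2.93j)$.

\emph{Suppose $r<5/3$ and $I\le3/2$.} By \eqref{f},
\[f(r,I)+f(1/r,I)\le\frac{1.8271+1.0591j}{\sqrt{1+15j/16}}\le1.8271+0.25j,\]
where the last step is checked by squaring. Hence, as $0\le j\le1/2$,
\[\free(D,D')\ge1.0863-1.571j\ge0.9864(1-2.93j)_++21\cdot0.0047.\]

\emph{Suppose $r<5/3$ and $I>3/2$.} All the lenses vanish. We may assume $N>0$, so $I\le1.71$. At the four corners of the rectangle $[0.6,1]\times[1.5,1.71]$, the function $f$ is less than $0.9862$. Hence $f(1/r,I)<0.9862$, and
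\[\free(D,D')\ge2\pi\cdot0.0138>0.086>18\cdot0.0047.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Consider the lenses $\lens(B;C,D)$ with $C,D$ tangent. Their sum equals the sum of the costs of all corners of active triangles. Each corner is opposite exactly one edge, so by Lemma \ref{edge} this sum is at most
\[\sum_{\{B,C\}\in E}W(B,C)\le0.4239\,|E|+0.0047\sum_{\{D,D'\}\notin E}N(D,D').\]
Adding the lenses of non-tangent pairs and applying Lemma \ref{pay}, we obtain
\[\sum_{B,\{C,D\}}\lens(B;C,D)\le0.4239\,|E|+\sum_{\{C,D\}\notin E}\free(C,D).\]
Substituting this in \eqref{basic} gives $(0.736\pi-0.4239)|E|\le4\pi|V|$. Therefore
\[\frac{2|E|}{|V|}\le\frac{8\pi}{0.736\pi-0.4239}=13.3096\ldots<13.31.\tag*{$\square$}\]

\end{document}
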